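\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\calR}{\mathcal{R}}
\begin{document}

\title{A Simple Algorithm for Line-Separable Weighted\\ Unit-Disk Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider $n$ points and $m$ weighted disks of equal radius in the plane, with a line separating the points from the disk centers. Liu and Wang proved, using hierarchical cuttings, that a minimum-weight subset of disks covering all the points can be found in $O(n\sqrt{m}\log^2 m+(n+m)\log(n+m))$ time. We give a short and elementary proof of their theorem, which also improves the time to $O((n+m)\log(n+m))$. By examining the disks from lightest to heaviest, we reduce the problem to covering points on a line with at most $n+4m$ weighted intervals. The same time bound holds for lower halfplanes and for the corresponding hitting set problems.
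\end{abstract}

\section{Introduction}
\label{sec:intro}

In the {\em disk coverage} problem, the input is a set $P$ of $n$ points and a set $S$ of $m$ disks with positive weights, and the goal is to cover $P$ by a subset of $S$ of least total weight. The general problem is NP-hard~\cite{FG}. We study the {\em line-separable unit-disk} case, in which the disks are congruent and a line $\ell$ has $P$ on one side and the disk centers on the other.

For equal weights, the polynomial-time algorithms of~\cite{AEMN,Claude} were followed by an $O((n+m)\log(n+m))$ time algorithm of Liu and Wang~\cite{LW23}. For arbitrary weights, Pedersen and Wang~\cite{PW} obtained $O(nm\log(n+m))$ time. Liu and Wang~\cite{LW24} then gave a subquadratic bound, $O(n\sqrt{m}\log^2 m+(n+m)\log(n+m))$, and we know of no later improvement or simplification. We prove their theorem by a simpler method, with the smaller bound $O((n+m)\log(n+m))$.

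\paragraph{\bf The halfplane coverage problem.}
Our algorithm works with the same running time when $S$ consists of weighted lower halfplanes. For $m=n$ this is optimal in the algebraic decision tree model, by a lower bound of Wang and Xue~\cite{WX}. Coverage by $n$ arbitrary halfplanes reduces to $O(n^2)$ instances with lower halfplanes~\cite{PW}. It can therefore be solved in $O(n^3\log n)$ time, compared with $O(n^{7/2}\log^2 n)$ in~\cite{LW24}.

\paragraph{\bf The hitting set problem.}
Here the points carry the weights, and one seeks a lightest subset of $P$ that meets every member of $S$. For line-separable unit disks and for lower halfplanes, this problem is dual to coverage~\cite{LW24}, so our bound applies to it as well.

\paragraph{\bf Our approach.}
Sort $P$ along $\ell$, and call a maximal sequence of consecutive points inside a disk a {\em run} of that disk. Pedersen and Wang~\cite{PW} showed that it suffices to cover $P$ by runs, which is a one-dimensional problem with an easy dynamic program. The obstacle is that there may be $\Theta(nm)$ runs. Liu and Wang~\cite{LW24} handle all of them implicitly. They pass to the dual, build a hierarchical cutting~\cite{Chazelle} of circular arcs, and maintain costs on it with lazy updates and an amortized analysis.

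We show that this machinery is unnecessary. A run can be discarded if a lighter disk also covers it, and {\em at most $n+4m$ runs survive}. To see this, insert the disks into an upper envelope in order of weight. A surviving run of the new disk contains an end of the new envelope edge, or a vertex that the insertion destroys, or a point that is covered for the first time. Each of these events happens only linearly often.

The idea of selecting runs with an upper envelope comes from Wang and Xue~\cite{WX}, who showed that one run per halfplane suffices in the unweighted case. What we add is the use of the weight order and the linear bound that it gives. The reduction to intervals and the dynamic program are from~\cite{PW}, and we reprove them. Besides sorting, search trees and heaps, the only result we use without proof is the classical linear-time algorithm for row minima of a Monge matrix~\cite{SMAWK}.

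\paragraph{\bf Outline.}
Section~\ref{sec:pre} isolates the one geometric property that we need. Section~\ref{sec:algo} states the algorithm and shows that it is correct, and Section~\ref{sec:impl} bounds its running time.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model and need no general position assumption. Let the disks be closed and of radius $1$. Let $\ell$ be the $x$-axis, with $P$ on or above it and the centers on or below it. Number the points $p_i=(x_i,y_i)$ so that $x_1\le\dots\le x_n$. We write $[a,b]$ for $\{a,a+1,\dots,b\}$, and say that a disk {\em covers $i$} if it contains $p_i$.

We use two total orders on $S$, each with ties broken arbitrarily once and for all. The order $\prec$ sorts the disks by the $x$-coordinates of their centers. The words {\em lighter} and {\em heavier} refer to the order by weight $w(\cdot)$.

\begin{observation}\label{obs:height}
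After $O(n+m)$ preprocessing, one can evaluate in $O(1)$ time a {\em height} $h_s(i)$, for any $s\in S$ and $i\in[1,n]$, such that
\begin{enumerate}
\item[(a)] $s$ covers $i$ if and only if $h_s(i)\ge y_i$;
\item[(b)] if $s\prec t$, then $h_t(i)-h_s(i)$ is nondecreasing in $i$.
\end{enumerate}
\end{observation}
\begin{proof}
We take the height of the upper semicircle of $s$, modified near its ends so that it extends to a concave function on the whole line. Choose $\varepsilon\in(0,1)$ no larger than any nonzero distance from $\ell$ to a point of $P$ or to a center. Put $u_0=\sqrt{1-\varepsilon^2}$ and
\[
g(u)=\begin{cases}\sqrt{1-u^2}&\text{if } |u|\le u_0,\\ \varepsilon\,(1-|u|)/(1-u_0)&\text{if } |u|>u_0.\end{cases}
\]
The two ends of the semicircle have been replaced by their chords, extended outward, so $g$ is concave. For a disk $s$ with center $(x_s,y_s)$, define $h_s(i)=y_s+g(x_i-x_s)$.

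For (a), let $u=x_i-x_s$ and $v=y_i-y_s$. We must show that $u^2+v^2\le1$ is equivalent to $v\le g(u)$. Either $v=0$ or $v\ge\varepsilon$. If $v=0$, both conditions say $|u|\le1$. If $v\ge\varepsilon$, the conditions coincide for $|u|\le u_0$ and both fail for $|u|>u_0$. Part (b) holds because, by concavity, $g(u-d)-g(u)$ is nondecreasing in $u$ for $d=x_t-x_s\ge0$. \qed
\end{proof}

No further geometry will be used. For a nonempty $C\subseteq S$, let $\tp_C(i)$ be the disk of $C$ with the greatest height at $i$, with ties going to the disk that is last under $\prec$. This is the upper envelope of $C$. By (a), if some disk of $C$ covers $i$, then so does $\tp_C(i)$.

\begin{observation}\label{obs:top}
If $i<j$, then $\tp_C(i)\preceq\tp_C(j)$.
\end{observation}
\begin{proof}
Let $t=\tp_C(i)$, and let $s\in C$ with $s\prec t$. Since $h_t(i)\ge h_s(i)$, property (b) gives $h_t(j)\ge h_s(j)$. Hence $s\ne\tp_C(j)$. \qed
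\end{proof}

Thus $\tp_C$ partitions $[1,n]$ into intervals on which it is constant, at most one for each disk. We call these intervals the {\em pieces} of $C$.

\section{Algorithm description and correctness}
\label{sec:algo}

A {\em run} of a disk $s$ is a maximal interval of $[1,n]$ all of whose indices $s$ covers. It has weight $w(s)$. The run is {\em essential} if no single disk lighter than $s$ covers all of it. The algorithm marks a few indices for each disk, in such a way that every essential run receives a mark.

\subsection{Algorithm description}

Fix a disk $s$. Let $L$ be the set of disks lighter than $s$, and let $L'=L\cup\{s\}$. By Observation~\ref{obs:top}, there are indices $0\le\alpha<\beta\le n+1$ such that
\[
\tp_{L'}\prec s \ \text{ on } [1,\alpha],\qquad
\tp_{L'}= s \ \text{ on } J_s:=[\alpha+1,\beta-1],\qquad
\tp_{L'}\succ s \ \text{ on } [\beta,n].
\]
Any of these three intervals may be empty. For $i\in[1,n]$, we call the pair $(s,i)$ an {\em anchor} if one of the following holds:
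\begin{enumerate}
\item[(A1)] $i=\alpha$ or $i=\beta$;
\item[(A2)] $L\neq\emptyset$, both $i-1$ and $i$ lie in $J_s$, and $\tp_L(i-1)\ne\tp_L(i)$;
\item[(A3)] $s$ is the lightest disk that covers $i$.
\end{enumerate}

\noindent The algorithm has three steps.
\begin{enumerate}
\item Compute all anchors.
\item For each anchor $(s,i)$ such that $s$ covers $i$, compute the run of $s$ that contains $i$. Let $\calR$ be the family of these runs.
\item Find a minimum-weight subfamily of $\calR$ that covers $[1,n]$, and return the disks of its runs. If there is no such subfamily, report that $P$ cannot be covered.
\end{enumerate}

\subsection{Algorithm correctness}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:anchor}
There are at most $n+4m$ anchors, and every essential run belongs to $\calR$.
\end{lemma}
\begin{proof}
There are at most $2m$ anchors of type (A1) and at most $n$ of type (A3). To count type (A2), insert the disks from lightest to heaviest and watch the boundaries between consecutive pieces. Inserting $s$ changes the envelope only on $J_s$, where it becomes constant. This creates at most two boundaries, and it destroys one boundary for each (A2) anchor of $s$. So there are at most $2m$ anchors of type (A2).

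Now let $R=[a,b]$ be an essential run of $s$. We find an anchor $(s,i)$ with $i\in R$. If $L=\emptyset$, every $i\in R$ satisfies (A3), so assume $L\ne\emptyset$.

Suppose that $a\le\alpha$. The disk $t=\tp_{L'}(\alpha)$ is lighter than $s$, and it satisfies $t\prec s$ and $h_t(\alpha)\ge h_s(\alpha)$. By (b), $h_t\ge h_s$ on all of $[1,\alpha]$. If $b\le \alpha$, then $t$ would cover $R$, which is impossible because $R$ is essential. Hence $\alpha\in R$, and (A1) applies. Symmetrically, if $b\ge\beta$, then $\beta\in R$.

The remaining case is $R\subseteq J_s$. If $\tp_L$ is not constant on $R$, then (A2) applies to some $i\in R$. Otherwise $\tp_L$ equals a single disk $t$ throughout $R$. As $R$ is essential, $t$ fails to cover some $i\in R$. Since $t=\tp_L(i)$, no disk of $L$ covers $i$, and (A3) applies. \qed
\end{proof}

\begin{lemma}\label{lem:correct}
If $S$ covers $P$, then the algorithm returns a minimum-weight subset of $S$ that covers $P$. Otherwise it reports that there is none.
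\end{lemma}
\begin{proof}
If runs of total weight $W$ cover $[1,n]$, then their disks cover $P$ and weigh at most $W$.

Conversely, let $C\subseteq S$ cover $P$ and have weight $W$. The pieces of $C$ partition $[1,n]$, and each piece is covered by its own disk of $C$, namely the value of $\tp_C$ on it. For each piece $I$, take the lightest disk of $S$ that covers all of $I$, and take the run of that disk containing $I$. This run is essential, since any disk that covers it also covers $I$. By Lemma~\ref{lem:anchor}, it belongs to $\calR$. The runs so chosen cover $[1,n]$ and weigh at most $W$ in total. \qed
\end{proof}

\section{Algorithm implementation}
\label{sec:impl}

Let $N=n+m$. After sorting the points and the disks, we carry out each of the three steps in $O(N\log N)$ time.

\subsection{Computing the anchors}

\begin{lemma}\label{lem:step1}
Step 1 takes $O(N\log N)$ time.
\end{lemma}
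\begin{proof}
We insert the disks from lightest to heaviest, as in incremental convex hull algorithms~\cite{Preparata}. The current pieces and their disks are kept from left to right in a balanced search tree. The first disk has the single piece $J_s=[1,n]$.

For a later disk $s$, we can obtain $\tp_{L'}(i)$ from $\tp_L(i)$ in $O(1)$ time, and comparing it with $s$ under $\prec$ tells whether $i$ is left of, inside, or right of $J_s$. So each of $\alpha$ and $\beta$ is found in $O(\log N)$ time: descend the tree, testing the first index of each piece visited, and then do a binary search within one piece. Next we list the piece boundaries inside $J_s$, which are the (A2) anchors of $s$. If $J_s\ne\emptyset$, we delete the pieces contained in $J_s$, shorten at most two others, and insert $J_s$. All this costs $O(\log N)$ time per disk and per (A2) anchor, and hence $O(N\log N)$ time by Lemma~\ref{lem:anchor}.

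For type (A3), sweep $i$ from $1$ to $n$, and keep the disks $s$ with $i\in J_s$ in a balanced search tree ordered from light to heavy. Each disk enters and leaves at most once. The lightest disk covering $i$, if there is one, is in the tree, because it is strictly higher at $i$ than all lighter disks. Moreover, every disk in the tree is at least as high at $i$ as all lighter disks. The disks in the tree that cover $i$ therefore form a suffix of its order, and one descent finds the first of them. \qed
\end{proof}

\subsection{Computing the runs}

We use the following result of Aggarwal, Klawe, Moran, Shor, and Wilber~\cite{SMAWK}. {\em Let $M$ be a $k\times l$ matrix whose entries can be evaluated in $O(1)$ time, and suppose that $M[r',j]-M[r,j]$ is nondecreasing in $j$ for all $r<r'$. Then the minima of all rows can be found in $O(k+l)$ time.}\footnote{The result is stated in~\cite{SMAWK} for row maxima of totally monotone matrices. Negating $M$ and reversing its columns gives such a matrix.}

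By (b), this applies to the matrix with entries $h_s(j)-y_j$, whose rows are any $k$ disks in the order $\prec$ (repetitions allowed) and whose columns are the indices of an interval $I$. By (a), a disk covers all of $I$ exactly when its row minimum is nonnegative. So we can test which of the $k$ disks cover all of $I$ in $O(k+|I|)$ time. We apply this test along a binary subdivision of $[1,n]$, a standard device for range queries in Monge matrices (compare~\cite{KMNS}).

\begin{lemma}\label{lem:step2}
Step 2 takes $O(N\log N)$ time.
\end{lemma}
\begin{proof}
The {\em target} of an anchor $(s,i)$ is the smallest $j\ge i$ that $s$ does not cover, or $n+1$ if there is none. It suffices to compute all targets. They give the right ends of the runs, and the left ends are found in the same way after reversing both the order of the points and $\prec$, which preserves (b).

The following recursive procedure receives an interval $I$ and a list, sorted by $\prec$, of anchors $(s,i)$ that have $i\le\max I$ and target at least $\min I$. It reports those targets that lie in $I$.
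\begin{enumerate}
\item[(i)] Using the test above, drop the anchors whose disks cover all of $I$.
\item[(ii)] If $I=\{j\}$, report $j$ as the target of every remaining anchor, and return.
\item[(iii)] Otherwise split $I$ into a left half $I_1$ and a right half $I_2$. Recurse on $I_1$ with the remaining anchors that have $i\le\max I_1$. Then recurse on $I_2$ with the remaining anchors whose targets have not yet been reported.
\end{enumerate}
Step (i) drops no anchor whose target is in $I$, and both recursive calls satisfy the input condition. So the procedure is correct by induction on $|I|$. We call it on $[1,n]$ with all anchors. Those left unreported have target $n+1$.

A call with $k$ anchors takes $O(k+|I|)$ time, apart from its recursive calls. If $(s,i)$ survives step (i), then either $i\in I$, or $i<\min I$ and the target lies in $I$. The intervals on one level of the recursion are disjoint. Hence each anchor survives in at most two calls per level, and enters at most four calls on the next level. There are $O(N)$ anchors, so each of the $O(\log N)$ levels takes $O(N)$ time. \qed
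\end{proof}

\subsection{Putting it all together}

Step 3 is the usual dynamic program for interval coverage~\cite{PW}. Let $\delta_i$ be the least weight of a subfamily of $\calR$ that covers $[1,i]$, with $\delta_0=0$ and $\min\emptyset=\infty$. Such a subfamily has a run $[a,b]$ containing $i$, and its other runs cover $[1,a-1]$. Conversely, adding such a run to a cover of $[1,a-1]$ gives a cover of $[1,i]$. Therefore
\[
\delta_i=\min\{\,w(R)+\delta_{a-1} : R=[a,b]\in\calR,\ a\le i\le b\,\}.
\]
For $i=1,\dots,n$, insert each run $R$ that starts at $i$ into a heap with key $w(R)+\delta_{i-1}$. Then delete the minimum for as long as it is a run that ends before $i$. The smallest remaining key is $\delta_i$. If we record the run that attains each $\delta_i$, we can trace an optimal subfamily back from $\delta_n$. Since $|\calR|\le n+4m$, this takes $O(N\log N)$ time.

Together with Lemmas~\ref{lem:correct}, \ref{lem:step1}, and~\ref{lem:step2}, this proves the following theorem, which implies the main theorem of~\cite{LW24} for all $n$ and $m$.

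\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $S$ a set of $m$ weighted unit disks in the plane, with a line separating $P$ from the centers of the disks. In $O((n+m)\log(n+m))$ deterministic time, one can compute a minimum-weight subset of $S$ that covers $P$, or determine that none exists.
\end{theorem}

\paragraph{\bf Remark.}
For lower halfplanes $y\le a_sx+b_s$, order $S$ by slope and put $h_s(i)=a_sx_i+b_s$. Then (a) and (b) hold, so the algorithm and its time bound are unchanged. The hitting set problems become coverage problems when the roles of $P$ and $S$ are exchanged. A unit disk centered at $c$ contains $p$ if and only if the unit disk centered at $p$ contains $c$. Likewise, $(x,y)$ lies in the halfplane $Y\le aX+b$ if and only if $(a,-b)$ lies in the halfplane $Y\le xX-y$.

\begin{thebibliography}{10}

\bibitem{SMAWK}
Alok Aggarwal, Maria M. Klawe, Shlomo Moran, Peter Shor, and Robert Wilber.
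\newblock Geometric applications of a matrix-searching algorithm.
\newblock {\em Algorithmica}, 2:195--208, 1987.

\bibitem{AEMN}
Christoph Amb\"uhl, Thomas Erlebach, Mat\'u\v{s} Mihal\'ak, and Marc Nunkesser.
\newblock Constant-factor approximation for minimum-weight (connected) dominating sets in unit disk graphs.
\newblock In {\em Proceedings of APPROX/RANDOM}, pages 3--14, 2006.

\bibitem{Chazelle}
Bernard Chazelle.
\newblock Cutting hyperplanes for divide-and-conquer.
\newblock {\em Discrete \& Computational Geometry}, 9:145--158, 1993.

\bibitem{Claude}
Francisco Claude, Gautam K. Das, Reza Dorrigiv, Stephane Durocher, Robert Fraser, Alejandro L\'opez-Ortiz, Bradford G. Nickerson, and Alejandro Salinger.
\newblock An improved line-separable algorithm for discrete unit disk cover.
\newblock {\em Discrete Mathematics, Algorithms and Applications}, 2:77--88, 2010.

\bibitem{FG}
Tom\'as Feder and Daniel H. Greene.
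\newblock Optimal algorithms for approximate clustering.
\newblock In {\em Proceedings of the 20th STOC}, pages 434--444, 1988.

\bibitem{KMNS}
Haim Kaplan, Shay Mozes, Yahav Nussbaum, and Micha Sharir.
\newblock Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications.
\newblock In {\em Proceedings of the 23rd SODA}, 2012.

\bibitem{LW23}
Gang Liu and Haitao Wang.
\newblock On the line-separable unit-disk coverage and related problems.
\newblock In {\em Proceedings of the 34th ISAAC}, pages 51:1--51:14, 2023. The bound quoted is from the full version, arXiv:2309.03162.

\bibitem{LW24}
Gang Liu and Haitao Wang.
\newblock On line-separable weighted unit-disk coverage and related problems.
\newblock In {\em Proceedings of the 49th MFCS}, article 70, 2024. arXiv:2407.00329.

\bibitem{PW}
Logan Pedersen and Haitao Wang.
\newblock Algorithms for the line-constrained disk coverage and related problems.
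\newblock {\em Computational Geometry: Theory and Applications}, 105--106:101883, 2022.

\bibitem{Preparata}
Franco P. Preparata.
\newblock An optimal real-time algorithm for planar convex hulls.
\newblock {\em Communications of the ACM}, 22:402--405, 1979.

\bibitem{WX}
Haitao Wang and Jie Xue.
\newblock Algorithms for halfplane coverage and related problems.
\newblock In {\em Proceedings of the 40th SoCG}, pages 79:1--79:15, 2024. arXiv:2402.16323.

\end{thebibliography}

\end{document}
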